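# A short proof of the sequential Monte Carlo variance bound for the critical Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulin, Jasra and Thiery proved that a sequential Monte Carlo (SMC) sampler for the critical three-colour mean-field Potts model on $M$ spins has asymptotic variance $O(M)$. Their proof rests on a long metastability analysis of the Glauber dynamics. We give a short elementary proof that uses no mixing estimate. After a deterministic rescaling, the Gibbs weights form a supermartingale as spins are added. It follows that stage $k$ contributes $O((M/k)^a)$ to the variance, where $a=\frac43\log 2$. Since $a<1$, these contributions sum to $O(M)$. The proof also shows that one Glauber step per stage, or none, is enough.

## 1. Setting and result

### The model

Identify the three colours with the cube roots of unity $T=\{1,\omega,\omega^2\}\subset\mathbb C=\mathbb R^2$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. For $\sigma\in T^M$ put $S_k=\sigma_1+\dots+\sigma_k$.

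The critical mean-field Potts measure on $k$ spins has weights $\exp\big(\beta(n_1^2+n_2^2+n_3^2)/k\big)$, where $n_1,n_2,n_3$ are the colour counts and $\beta=2\log2$. Since $|S_k|^2=\frac32(n_1^2+n_2^2+n_3^2)-\frac12k^2$, these weights are proportional to

$$
w_k=\exp\big(a|S_k|^2/k\big),\qquad a=\tfrac23\beta=\tfrac43\log 2=0.924\ldots<1 .
$$

Let $\mu_0$ be the uniform measure on $T^M$, with expectation $\mathbb E$, and let $w_0=1$. Define

$$
z_k=\mathbb E\,w_k,\qquad \mu_k=\frac{w_k}{z_k}\,\mu_0,\qquad g_k=\frac{d\mu_{k+1}}{d\mu_k}=\frac{z_k}{z_{k+1}}\cdot\frac{w_{k+1}}{w_k}.
$$

Under $\mu_k$ the first $k$ spins follow the Potts measure, and the others are independent and uniform. This is the *interpolation to independence* of [1]. The target is $\mu_M$.

### The sampler

For $1\le k\le M$, let $K_k$ be a Markov kernel that leaves $\mu_k$ invariant. Draw $N$ independent particles from $\mu_0$. For $k=0,\dots,M-1$, resample the particles multinomially with weights $g_k$, and then move each one independently by $K_{k+1}$. Let $\mu_M^N$ be the final empirical measure.

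Define positive operators by

$$
Q_Mf=f,\qquad Q_kf=g_k\cdot K_{k+1}(Q_{k+1}f)\quad(0\le k<M).
$$

By the standard central limit theorem [2, 3], as $N\to\infty$ the error $\sqrt N\,(\mu_M^N(f)-\mu_M(f))$ converges in law to a centred Gaussian with variance

$$
V_M(f)=\sum_{k=0}^M\mu_k\big((Q_k\bar f)^2\big),\qquad \bar f=f-\mu_M(f). \tag{1}
$$

This is the quantity bounded in [1].

### Previous results

In [1], the kernel $P_k$ makes one Glauber step on the first $k$ spins and redraws the remaining spins independently and uniformly. The sampler uses $K_k=P_k^{t_k}$.

**Theorem (Paulin–Jasra–Thiery [1, Theorem 5.1]).** *There are absolute constants $C_1,C_2$ such that, with $t_k=\lceil C_1k\log^2k\rceil$, every $f$ satisfies $V_M(f)\le C_2M\|f\|_\infty^2$.*

Their proof shows that $K_k$ brings each particle close to equilibrium within one of four modes. It uses:

- a drift inequality checked with computer assistance;
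- hitting-time and escape estimates;
- a coarse Ricci curvature bound and several couplings;
- a second-order asymptotic expansion of the masses of the modes.

I know of no other proof of this theorem. Earlier bounds for multimodal SMC are due to Eberle and Marinelli [4] and Schweizer [5]. Later finite-sample bounds are due to Mathews and Schmidler [6] and Lee and Santana-Gijzen [7]. These approaches also take local mixing of the kernels as an input.

### What is new

Apart from invariance, we need only one property of the kernels.

> **(R)** For $2\le j<M$ and every $x\in T^M$, under the law $K_j(x,\cdot)$ the spin $\sigma_{j+1}$ is uniform and independent of $(\sigma_1,\dots,\sigma_j)$.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $M\ge1$, all $\mu_k$-invariant kernels $K_k$ satisfying (R), and every $f:T^M\to\mathbb R$,*

$$
V_M(f)\le C\,M\operatorname{Var}_{\mu_M}(f)\le C\,M\|f\|_\infty^2 .
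$$

The kernels $P_j^{t_j}$ satisfy (R) whenever $t_j\ge1$ for $j\ge2$. Condition (R) omits $j=1$ because the schedule of [1] has $t_1=0$. So Theorem 1 contains the theorem of [1], for every $C_1>0$. It also covers kernels that never move the first $j$ spins.

The new idea is to replace the mixing analysis by the one-step inequality of Lemma 3. The other two lemmas are standard in substance, and we prove both in full.

- Lemma 1 controls the variance through $Q_k1$, as is customary for Feynman–Kac models [8]. A related $L^1$–$L^\infty$ estimate appears in [1].
- Lemma 2 is the classical Gaussian-transform analysis of the Potts free energy; see Ellis and Wang [9]. Its one-dimensional step is a case of the Kearns–Saul inequality [10, 11].

## 2. Proof of Theorem 1

**Lemma 1.** *For every $f$,*

$$
\mu_k\big((Q_kf)^2\big)\le\|Q_k1\|_\infty\,\mu_M(f^2)\qquad(0\le k\le M), \tag{2}
$$

*and*

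$$
\|Q_k1\|_\infty\le\|g_k\|_\infty\prod_{j=k+1}^{M-1}\|K_jg_j\|_\infty\qquad(0\le k<M). \tag{3}
$$

*Proof.* Invariance gives $\mu_k(g_kK_{k+1}h)=\mu_{k+1}(h)$ for every $h$, and hence $\mu_k(Q_kh)=\mu_M(h)$. By Cauchy–Schwarz, $(Q_kf)^2\le(Q_k1)\,Q_k(f^2)$. Integrating against $\mu_k$ gives (2).

For (3), start from $K_M1=1$ and apply $\|K_j(g_jh)\|_\infty\le\|K_jg_j\|_\infty\|h\|_\infty$ for $j=M-1,\dots,k+1$. ∎

**Lemma 2.** *For every $x\in\mathbb R^2$,*

$$
\mathbb E\,e^{2a\langle x,\sigma_1\rangle}\le e^{a|x|^2}. \tag{4}
$$

*Moreover, there is an absolute constant $Z$ such that $1\le z_k\le Z$ for all $k\ge1$.*

*Proof.* Let $\Phi(x)=\log\mathbb E\,e^{2a\langle x,\sigma_1\rangle}-a|x|^2$. Note that $\Phi(\omega x)=\Phi(x)$.

*On the real axis.* For real $r$ put $u=e^{3ar}=16^r$. Then

$$
\Phi(r)=\log\frac{u+2}{3}-ar-ar^2,\qquad
\frac{\Phi'(r)}{2a}=\frac{u-1}{u+2}-r,\qquad
\frac{\Phi''(r)}{2a}=\frac{9au}{(u+2)^2}-1 .
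$$

The derivative $\Phi'$ vanishes at $r=0,\frac14,\frac12$, where $u=1,2,4$. The equation $\Phi''=0$ is quadratic in $u$, so by Rolle's theorem $\Phi'$ has no other zero. Also $\Phi''(0)=\Phi''(\frac12)=2a(a-1)<0$. So $\Phi$ strictly decreases on $[0,\frac14]$, increases on $[\frac14,\frac12]$, and decreases afterwards. Since $\Phi(0)=\Phi(\frac12)=0$, we have $\Phi(r)<0$ for all other $r\ge0$.

*In the plane.* Write $2\langle x,\sigma_1\rangle=x\bar\sigma_1+\bar x\sigma_1$ and expand the two exponentials:

$$
\mathbb E\,e^{2a\langle x,\sigma_1\rangle}=\sum_{\substack{m,n\ge0\\ m\equiv n\ (\mathrm{mod}\ 3)}}\frac{(ax)^m(a\bar x)^n}{m!\,n!}.
$$

The triangle inequality gives $\Phi(x)\le\Phi(|x|)\le0$, which is (4). Equality in the first step forces $x^3\ge0$, by the term $(m,n)=(3,0)$. So $\Phi$ vanishes exactly on the four-point set $A=\{0\}\cup\frac12T$.

*The partition function.* The Hessian of $\Phi$ at $x$ is $4a^2\Sigma_x-2aI$, where $\Sigma_x$ is the covariance matrix of a spin $v\in T$ with law proportional to $e^{2a\langle x,v\rangle}$.

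At $x=0$ this law is uniform, and $\Sigma_x=\frac12I$. At $x=\frac12$ it is $(\frac23,\frac16,\frac16)$, and $\Sigma_x=\operatorname{diag}(\frac12,\frac14)$. Since $a<1$, the Hessian is negative definite at both points, and by symmetry on all of $A$.

Therefore the ratio $-\Phi(x)/\operatorname{dist}(x,A)^2$ has a positive lower limit at each point of $A$. It is continuous and positive off $A$, and it tends to $a$ at infinity. So it is bounded below by some $c>0$.

Now take expectations in the Gaussian identity

$$
w_k=\frac{ak}{\pi}\int_{\mathbb R^2}e^{2a\langle x,S_k\rangle-ak|x|^2}\,dx .
$$

This gives

$$
z_k=\frac{ak}{\pi}\int_{\mathbb R^2}e^{k\Phi(x)}\,dx\le\frac{ak}{\pi}\sum_{y\in A}\int_{\mathbb R^2}e^{-ck|x-y|^2}\,dx=\frac{4a}{c}=:Z .
$$

Finally, $z_k\ge1$ because $w_k\ge1$. ∎

**Lemma 3 (adding one spin).** *For $1\le j<M$,*

$$
w_{j+1}\le e^a\,w_j\qquad\text{and}\qquad\mathbb E[\,w_{j+1}\mid\sigma_1,\dots,\sigma_j\,]\le e^{a/(j+1)}\,w_j .
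$$

*Proof.* Cauchy–Schwarz gives $|S_{j+1}|^2\le(|S_j|+1)^2\le(j+1)(|S_j|^2/j+1)$, which is the first claim.

For the second, expand $|S_{j+1}|^2=1+|S_j|^2+2\langle S_j,\sigma_{j+1}\rangle$ and apply (4) with $x=S_j/(j+1)$:

$$
\mathbb E[\,w_{j+1}\mid\sigma_1,\dots,\sigma_j\,]\le\exp\left(\frac a{j+1}+a|S_j|^2\Big(\frac1{j+1}+\frac1{(j+1)^2}\Big)\right).
$$

The claim follows because $\frac1{j+1}+\frac1{(j+1)^2}\le\frac1j$. ∎

**Proof of Theorem 1.** The first part of Lemma 3 gives

$$
\|g_k\|_\infty\le e^a\,\frac{z_k}{z_{k+1}}\qquad(1\le k<M).
$$

The second part holds for every value of $(\sigma_1,\dots,\sigma_j)$, so it does not matter where $K_j$ sends these spins. Conditioning on them and using (R), we get

$$
\|K_jg_j\|_\infty\le e^{a/(j+1)}\,\frac{z_j}{z_{j+1}}\qquad(2\le j<M).
$$

Insert these bounds into (3). The partition functions telescope, and $z_k/z_M\le Z$ by Lemma 2. So for $1\le k<M$,

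$$
\|Q_k1\|_\infty\le\frac{z_k}{z_M}\exp\Big(a+\sum_{j=k+1}^{M-1}\frac a{j+1}\Big)\le e^aZ\Big(\frac Mk\Big)^a .
$$

The final bound also holds for $k=M$, since $Q_M1=1$. For $k=0$, the weight $w_1$ is constant, so $g_0=1$ and $\|Q_01\|_\infty\le\|Q_11\|_\infty$.

Because $a<1$, we have $\sum_{k=1}^Mk^{-a}\le\int_0^Mt^{-a}\,dt=M^{1-a}/(1-a)$. Combining (1) and (2),

$$
V_M(f)\le 2e^aZ\sum_{k=1}^M\Big(\frac Mk\Big)^a\operatorname{Var}_{\mu_M}(f)\le\frac{2e^aZ}{1-a}\,M\operatorname{Var}_{\mu_M}(f).\qquad∎
$$

## 3. Complements

Nothing in this section is needed for Theorem 1.

**Cost.** As in [1], measure cost by taking $N$ of order $M$, so that $V_M(f)/N$ is bounded. The schedule of [1] then costs $O(M^3\log^2M)$ single-spin updates. Theorem 1 allows $t_k=1$, and a spin need not be drawn until it is used. The cost becomes $O(M^2)$ updates. Both counts refer to the asymptotic variance rather than to a finite-$N$ error bound.

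**Higher temperatures.** Theorem 1 holds with the same constant for all $0\le\beta\le2\log2$. Put $b=\frac23\beta\le a$. Then (4) gives $\mathbb E\,e^{2b\langle x,\sigma_1\rangle}\le e^{b^2|x|^2/a}\le e^{b|x|^2}$. The partition functions are increasing in $b$, so they still lie in $[1,Z]$. The rest of the proof applies with $b$ in place of $a$.

**What the longer proof gives in addition.** The argument of [1] yields estimates on the Glauber dynamics itself. For its schedule, it also bounds each term of (1) by $O(\|f\|_\infty^2)$. We do not recover these intermediate statements, and the theorem does not need them.

**The two general bounds of [1].** The paper [1] also proves two bounds on arbitrary state spaces, assuming $\Gamma=\max_k\|g_k\|_\infty<\infty$. We include them for completeness. The proof of Lemma 1 is valid in that generality.

*The multimodal bound* [1, Theorem 3.2]. For each $j$, take a finite partition $(F_j^r)_r$ of the state space into sets of positive $\mu_j$-measure. Take also functions $\alpha_{j,r}\ge0$ with $\sum_r\alpha_{j,r}\le1$. Put

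$$
\widehat\mu_j(x,\cdot)=\sum_r\alpha_{j,r}(x)\,\mu_j(\,\cdot\mid F_j^r),\qquad B_j=\max_r\frac{\mu_{j+1}(F_j^r)}{\mu_j(F_j^r)} .
$$

Since $\mu_j(g_j\mid F_j^r)=\mu_{j+1}(F_j^r)/\mu_j(F_j^r)$, we have $\widehat\mu_jg_j\le B_j$. Writing $K_j=\widehat\mu_j+(K_j-\widehat\mu_j)$ in Lemma 1 gives, for $k<M$,

$$
\mu_k\big((Q_kf)^2\big)\le\Gamma\prod_{j=k+1}^{M-1}\Big(B_j+\Gamma\,\|K_j-\widehat\mu_j\|_{\infty\to\infty}\Big)\,\mu_M(f^2).
$$

This is their bound, with $\|f\|_\infty^2$ improved to $\mu_M(f^2)$.

*The global mixing bound* [1, Theorem 3.1]. Here the original argument is already short, and we repeat it. Suppose $\|K_k-\mu_k\|_{L^2(\mu_k)\to L^2(\mu_k)}\le\lambda$ for all $k$, and $\Gamma\lambda^2<1$. The function $h_k=Q_k\bar f$ has $\mu_k$-mean zero, so

$$
\mu_k(h_k^2)\le\Gamma\,\mu_{k+1}\big((K_{k+1}h_{k+1})^2\big)\le\Gamma\lambda^2\,\mu_{k+1}(h_{k+1}^2).
$$

Summing the geometric series gives $V_M(f)\le\operatorname{Var}_{\mu_M}(f)/(1-\Gamma\lambda^2)$.
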